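\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem*{resumo}{Abstract}
\newtheorem*{thmJou}{Theorem (Jouanolou)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{OBS}[thm]{Remark}

\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}^{2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
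\newcommand{\eps}{\varepsilon}

\title{Jouanolou's theorem outside an analytic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{resumo}\normalfont
We study foliations of degree $d\geq2$ on the complex projective plane that have an invariant algebraic curve. We show that, outside a proper Zariski closed set, such a curve exists only if some singular point has a positive rational exponent whose denominator is bounded in terms of $d$. Consequently the non-degenerate foliations with an algebraic solution lie in a closed analytic hypersurface, and those with bounded exponents lie in an algebraic one. No restriction is placed on the number of dicritical singularities, nor on the degree or genus of the curve.
\end{resumo}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Fol_d$ be the space of foliations of degree $d$ on the complex projective plane. The basic result on their algebraic solutions was proved in \cite{Jou} and extended to other varieties in \cite{CP}.

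\begin{thmJou}
If $d\geq2$, the foliations in $\Fol_d$ with an invariant algebraic curve lie in a countable union of proper Zariski closed sets.
\end{thmJou}

The proof gives one closed set for each possible degree of the curve. It does not say how these sets accumulate.

\begin{pro}\label{problem}
Are the foliations of degree $d\geq2$ with an invariant algebraic curve contained in a single proper Zariski closed set?
\end{pro}

A foliation is \textbf{non-degenerate} if both eigenvalues $\lambda_1,\lambda_2$ are non-zero at each singular point. The quotients $\lambda_1/\lambda_2$ and $\lambda_2/\lambda_1$ are its \textbf{exponents}. If no exponent is a positive rational number, then invariant curves are nodal and have degree at most $d+2$ (see \cite{CLN}, and \cite{Car} for general non-dicritical foliations). This is the mechanism behind Lins Neto's theorem \cite{LN} that the foliations without algebraic solutions contain a dense set which is open in the Euclidean topology; see \cite{FS} for a recent account. Mendson \cite{Men} excludes algebraic solutions by means of the $p$-divisor of a reduction modulo $p$. His criteria also assume that the singularities are non-dicritical or reduced.

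Thus the difficulty in Problem \ref{problem} comes from the hypersurfaces on which an exponent is a positive rational number. They accumulate along a real hypersurface. Moreover, by \cite{LNP}, foliations with a positive rational exponent at all singular points but one are Zariski dense, even among foliations with bounded exponents. The degree bounds of \cite{Per,GM}, which allow such points, involve the genus or the local branches of the curve.

We show that all these hypersurfaces can be discarded, except for a locally finite family.

\begin{theorem}\label{main}
For every $d\geq2$ there are an integer $k$ and a non-empty Zariski open set $\mathcal U\subset\Fol_d$ of non-degenerate foliations with the following property. If $\F\in\mathcal U$ has an invariant algebraic curve $C$, then some singular point of $\F$ has an exponent $b/a$, with $a,b\in\Z_{>0}$ and $a\leq k$, and $C$ is not normal crossing at that point.
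\end{theorem}

\begin{theorem}\label{analytic}
Let $d\geq2$. In the space of non-degenerate foliations of degree $d$, those with an invariant algebraic curve are contained in a closed complex analytic hypersurface. For every $M>0$, those whose exponents have modulus at most $M$ are contained in an algebraic hypersurface.
\end{theorem}

So Problem \ref{problem} has a positive answer on every compact set of non-degenerate foliations. We do not solve it in full: exponents that tend to infinity with bounded denominator escape the method (Remark \ref{wild}). The integer $k$ is not made explicit.

The proof does not bound the degree of the curve. To an invariant curve we attach a cohomology class with values in a vector bundle of fixed rank, and the degree enters this construction only as a complex parameter. The existence of such a class is an algebraic condition on the foliation. We show that it fails generically by specializing to a Hamiltonian foliation while keeping track of one non-dicritical singular point.

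The weight zero part of the class carries the usual residues of Camacho--Sad type. The new information lies in the higher weights. The idea of using a generic Hamiltonian foliation and its vanishing cycles goes back to Ilyashenko \cite{Ily}. We also use the Brieskorn module of a polynomial \cite{Gav,Sab} and uniform position arguments in the manner of \cite{Har}.

\subsection{Organization of the paper}
Section \ref{notation} lists the notation. In Section \ref{classes} we define flat classes and construct the class of an invariant curve. Section \ref{poly} contains two lemmas on generic polynomials. In Section \ref{ham} we use them to study the flat classes of a Hamiltonian foliation. The theorems are proved in Section \ref{proofs}.

\section{Notation}\label{notation}

\begin{itemize}
\item $d\geq2$, $D=d(d+1)/2$, and $P_e=$ polynomials in $x,y$ of degree at most $e$. Thus $\dim P_{d-1}=D$.
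\item $\F=$ a non-degenerate foliation of degree $d$, and $U=$ the complement in $\PP$ of its $d^2+d+1$ singular points.
\item $v=\sum v_i\partial/\partial X_i=$ a homogeneous vector field of degree $d$ and zero divergence defining $\F$, and $R=$ the radial vector field. In the chart $X_i=1$ we also write $v$ for the generator $v-v_iR$, and $\omega$ for a $1$-form defining $\F$.
\item $N=\mathcal O(d+2)$, the normal bundle, with Bott's partial connection.
\item $K_\F=\mathcal O(d-1)$, the canonical bundle of $\F$, and $dT=$ its local generator dual to $v$.
\item $\m=$ the maximal ideal of the point under consideration.
\item $X=$ the blow-up of $\PP$ at the singular points of $\F$, $E=$ the exceptional divisor, and $L=N(-2E)$. Pull-backs to $X$ are omitted from the notation, so $K_X=K_\F\otimes L^{-1}(-E)$.
\item A curve is always reduced, and $(s)_i=s(s+1)\cdots(s+i-1)$.
\end{itemize}

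We use three classical facts (see \cite[Chapters 1 and 3]{Bru}). A non-degenerate singular point whose exponents are not in $\Q_{>0}$ has exactly two separatrices, which are smooth and transverse. Every invariant algebraic curve contains a singular point. Finally, the Baum--Bott formula says that $\sum_p(\lambda_1+\lambda_2)^2/\lambda_1\lambda_2=(d+2)^2$.

\section{Invariant curves and flat classes}\label{classes}

\subsection{The bundle of polar jets}

A \textbf{datum} is a triple $\beta=(\eps,n,K)$, where $\eps,n\in\C$ and $K$ is a homogeneous polynomial of degree $d-1$. In the chart $X_i=1$ we put $\kappa=K-nv_i$. For a singular point $p$ we put $r_p=\kappa(p)$. An invariant curve $\{f=0\}$ of degree $n$, with $v(f)=Kf$, gives the datum $(1,n,K)$. In an affine chart its equation satisfies $v(f)=\kappa f$.

Let $x\in U$. At a point of $\C^3$ above $x$, consider the germs of closed meromorphic $1$-forms $\theta$ such that $\theta(R)=n$, $\theta(v)=K$, and the only pole of $\theta$ is a simple one, with residue $\eps$, along the cone over the leaf through $x$. If $t$ is a local submersive first integral and $h=t-t(x)$, two such forms differ by $a(h)\,dh$ with $a$ holomorphic. Let $Y_x$ be the set of these forms modulo $O(h^2)\,dh$.

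Restrict $\theta$ to a line through $x$ with direction $\partial$ transverse to $\F$ and affine parameter $h$. We get
$$\theta=(\eps/h+g_1+g_2h+\cdots)\,dh,$$
and $(g_1,g_2)$ are coordinates on $Y_x$. Replacing $\partial$ by $\partial'$ changes them by
$$(g_1,g_2)\longmapsto(\alpha g_1+*,\ \alpha^2g_2+*\,g_1+*),\qquad\alpha=\omega(\partial')/\omega(\partial).$$
The coefficients are regular functions wherever both directions are transverse to $\F$, and they depend algebraically on $v$ and $\beta$. So we have an algebraic bundle $Y\to U$. Moving $x$ along its leaf, with $\theta$ fixed, lifts $\F$ to $Y$.

Give $g_i$ weight $i$. Let $\A_j$ be the sheaf of functions on $Y$ that are polynomials in $g_1,g_2$ of weight at most $j$ and of degree at most one in $g_2$. Let $\B_j\subset\A_j$ consist of those not involving $g_2$. These are vector bundles on $U$ with a partial connection $\nabla$ along $\F$. The quotient $\A_j/\A_{j-1}$ is a direct sum of copies of $N^j$: one for $g_1^j$ and, if $j\geq2$, one for $g_1^{j-2}g_2$. The image of a section in this quotient is its \textbf{symbol}. Multiplying $\beta$ and $\theta$ by a non-zero constant gives isomorphic bundles.

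We extend these bundles to $X$. Near a point of $E$, let $u$ be an equation of $E$ and choose $\partial$ such that $\omega(\partial)/u$ is a unit. We take $ug_1$ and $u^2g_2$ as fibre coordinates. They are the coordinates $g_1,g_2$ for the data transported by the homothety of ratio $1/u$ centred at the singular point $p$. The transported $v$ and $\kappa$ are holomorphic in $u$, and at $u=0$ they are the linear part of $v$ and the constant $r_p$. Hence the transition functions and $\nabla$ are regular along $E$.

The extended bundles, still denoted by $\A_j$ and $\B_j$, have graded pieces $L^i$ with $i\leq j$. They form algebraic families as $\F$ and $\beta$ vary. The \textbf{order} of a section is its order of vanishing along $E$.

\subsection{Flat classes and their residues}

Let $\E_k$ be $\A_k$ or $\B_k$, and put $\V=\E_k^*\otimes L^{-1}$.

\begin{dfn}
A \textbf{flat class} for $\E_k$ is an element $c\in H^1(X,\V)$ such that $\nabla c=0$ in $H^1(X,\V\otimes K_\F)$.
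\end{dfn}

Let $s$ be a section of $\E_k\otimes K_\F$ on a punctured neighbourhood of a singular point $p$. Since $N^{-1}\otimes K_\F=\Omega^2$, the product $\langle c,s\rangle$ is a class in $H^1$ of that neighbourhood with values in $\Omega^2$. We denote its Grothendieck residue by $c_p(s)$. In the same way, a class $S\in H^1(X,L^{-j-1})$ defines functionals $S_p$ on local sections of $N^j\otimes K_\F$.

\begin{lemma}\label{residues}
Let $c$ be a flat class.
\begin{enumerate}[(a)]
\item If $s$ is defined on all of $U$, then $\sum_pc_p(s)=0$.
\item $c_p(\nabla h)=0$ for every section $h$ of $\E_k$ on a punctured neighbourhood of $p$.
\item $c_p(s)=0$ if $s$ has positive order.
\item Suppose $c\neq0$, and let $j$ be the least integer such that the restriction of $c$ to $\E_j$ is non-zero. This restriction factors through the symbol. It is given by one or two flat classes $S\in H^1(X,L^{-j-1})$, not all zero.
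\end{enumerate}
Statements (a), (b), (c) also hold for flat classes $S\in H^1(X,L^{-j-1})$. Such a class is zero if all the $S_p$ are zero.
\end{lemma}

\begin{proof}
Part (a) is the residue theorem. On $N^{-1}\subset\Omega^1$ the connection $\nabla$ is the exterior derivative, and this gives (b). In (c) the product lies in $H^1$ of a neighbourhood of $E$ with values in $K_X$, which is zero.

For $i\geq1$, the bundles $L^{-i}$ and $L^{-i}\otimes K_\F$ have negative degree on a general line. Hence
\begin{equation}\label{h0}
H^0(X,\V)=H^0(X,\V\otimes K_\F)=0,
\end{equation}
and (d) follows from the exact sequences of the filtration.

For $m\geq1$ the bundle $L^{-j-1}(mE)|_E$ has negative degree. So $H^1(X,L^{-j-1})$ injects into $H^1(U,N^{-j-1})$. The latter injects into the sum of the local cohomology groups at the singular points, because line bundles on $\PP$ have no $H^1$. Local duality gives the last statement.
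\end{proof}

In the situation of (d), we call $j$ the \textbf{weight} of $c$ and the classes $S$ its \textbf{leading terms}. The restriction of $c$ to $\E_0=\mathcal O$ is determined by the numbers $c_p(dT)$.

A section near $p$ is \textbf{standard} if it is a sum of products of sections of order at least $-1$. For $i\geq0$, the bundle $L^i(E)$ has no $H^1$ near $E$. Hence the sections of order at least $-1$ extend to every deformation of $(\F,\beta)$, and so do the standard sections.

For the same reason, the symbols in $\m N$ (for $g_1$) and in $\m^3N^2$ (for $g_2$) lift to sections of order at least $-1$. Taking products, we obtain:
\begin{equation}\label{standard}
\text{for $j\geq1$, every symbol with coefficients in $\m^{j+1}N^j$ lifts to a standard section.}
\end{equation}
We say that $c$ \textbf{vanishes at} $p$ if $c_p(s\,dT)=0$ for every standard section $s$ of $\E_k$.

\subsection{The class of an invariant curve}

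\begin{dfn}
An invariant curve $C$ is \textbf{$k$-tame} if at each singular point of $\F$ one of the following holds:
\begin{enumerate}[(i)]
\item the germ of $C$ is empty, smooth, or an ordinary node;
\item the eigenvalues are proportional to coprime integers $a,b>k$.
\end{enumerate}
\end{dfn}

The curve $C=\{f=0\}$ is smooth on $U$. The form $\theta=df/f$ lifts it to an invariant curve $\widetilde C$ in the bundle $Y$ of the datum $(1,n,K)$.

\begin{prop}\label{curve}
A $k$-tame invariant curve $C$ defines a flat class $c=c(C)$ for $\A_k$. The number $c_p(s)$ is the sum of the residues of $s|_{\widetilde C}$ at the branches through $p$. In particular
\begin{equation}\label{mass}
c_p(dT)=r_p/\det Dv(p).
\end{equation}
\end{prop}

\begin{proof}
Evaluation on $\widetilde C$, multiplied by the polar part of $df/f$, is a flat section of $\V(C)|_C$ over $U$. Let $c\in H^1(U,\V)$ be its image under the connecting homomorphism. Then $\nabla c=0$, and with a suitable sign convention the functionals $c_p$ are as stated.

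Write $v=P\partial_x+Q\partial_y$ near $p$. The forms $\frac{df}f\wedge\frac{dx}P$ and $\frac{df}f\wedge\frac{dy}Q$ differ by $\pm\kappa\,dx\wedge dy/PQ$. This gives \eqref{mass}.

It remains to extend $c$ to $X$. There is an exact sequence
$$0\longrightarrow H^1(X,\V)\longrightarrow H^1(U,\V)\longrightarrow\varinjlim_mH^1\big(E,\V(mE)/\V\big),$$
and a similar one for $\V\otimes K_\F$. So the question is local at each singular point, and the extension is automatically flat.

At a point of type (i), the strict transform $C'$ of $C$ is smooth and transverse to $E$. Rescaling as above shows that $ug_1$ and $u^2g_2$ are regular on $C'$. If $\mu$ is the multiplicity of $C$, then $df/\omega$ has order $\mu-2$ on each branch. So the polar part of $df/f$ is a regular section of $L^{-1}(C')|_{C'}$. The construction can therefore be carried out on $X$.

At a point of type (ii), the obstruction is killed by $\nabla$. It suffices to show that $\nabla$ is injective on the graded pieces $H^1(E,L^{-j-1}(mE)|_E)$, for $j\leq k$ and $m\geq1$. In coordinates that diagonalize the linear part of $v$, such a piece has the basis
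$$x^{-i}y^{-l}\omega^{j+1},\qquad i,l\geq1,\quad i+l=2j+2+m.$$
On this element $\nabla_v$ has eigenvalue $(j+1-i)\lambda_1+(j+1-l)\lambda_2$. If it were zero, the non-zero vector $(j+1-i,\,j+1-l)$ would be an integer multiple of $(b,-a)$. Its positive entry would then exceed $k$. But both entries are at most $j\leq k$.
\end{proof}

\section{The Brieskorn module of a generic polynomial}\label{poly}

Fix a polynomial $H(x,y)$ of degree $d+1$ whose coefficients are algebraically independent over $\Q$. Let $\F_0\in\Fol_d$ be the foliation $dH=0$, and let $v$ be the Hamiltonian vector field. Thus $dT=\pm dx\wedge dy/dH$. The singular points of $\F_0$ are of two kinds.

There are $d^2$ non-degenerate critical points $p$, the \textbf{centres}, with distinct critical values $t_p$. Their Galois group over the field of coefficients of $H$ is the full symmetric group. Indeed, it is doubly transitive because polynomials of degree at least three separate $1$-jets at two points, and a critical point of type $A_2$ gives a transposition.

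There are also $d+1$ \textbf{base points} $q$ on the line at infinity $\ell=\{X_0=0\}$. Near a base point, $u=X_0/X_1$ and $w=u^{d+1}H$ are coordinates, and $\F_0$ is generated by $u\partial_u+(d+1)w\partial_w$.

For $\Xi\in P_e$ we have $\Xi\,dT=u^{d-1-e}\sum a_{il}u^iw^l\,du/u$. The residue of this form at $q$ on the fibre $H=t$ is
\begin{equation}\label{res}
\res_q\Xi(t)=\sum_{i+(d+1)l=e-d+1}a_{il}\,t^l .
\end{equation}
On $P_{d-1}$ the residues are constants, and by Lagrange interpolation they realize every $(d+1)$-tuple with sum zero. We say that $\Xi$ is of the \textbf{second kind} if $\res_q\Xi=0$ for every $q$.

\subsection{The module and its expansion at infinity}

Let $B=\C[x,y]/v(\C[x,y])$. It carries the operator $t$ of multiplication by $H$, and the operator $J$ defined by $J(\dv\xi)=\xi(H)$ for polynomial vector fields $\xi$. They satisfy $tJ=Jt+J^2$. For any period or residue on the fibres, the derivative of the period of $J\Xi\,dT$ is the period of $\Xi\,dT$.

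The operator $J$ is injective, and $B/JB=\C[x,y]/(H_x,H_y)$. Hence the periods over the vanishing cycles give isomorphisms
\begin{equation}\label{periods}
B/J^mB\simeq\bigoplus_p\C[t]/(t-t_p)^m,
\end{equation}
under which $J$ is integration from $t_p$.

Choose homogeneous polynomials that form a basis of the Jacobian ring of the top part of $H$. Their degrees take all the values $0,\dots,2d-2$. Division by $H_x,H_y$ shows that they form a basis of $B$ over $\C[J]$. It also shows that, if $J$ is given degree $d+1$, the image of $P_e$ is the part $B_{\leq e}$ of degree at most $e$ (compare \cite{Gav,Sab}).

Put $G=B[J^{-1}]$ and $\widehat G=G\otimes\C((J^{-1}))$, both filtered by degree. Then $G=B+G_{\leq d-3}$. By Euler's formula, $\Theta=J^{-1}t$ acts on the graded piece of degree $e$ as the scalar $(e+2)/(d+1)$. So $\widehat G$ is the completed sum of the corresponding eigenspaces $G(e)$. We also have
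\begin{equation}\label{poch}
J^{-i}t^i=\Theta(\Theta+1)\cdots(\Theta+i-1).
\end{equation}

For $\nu\in\Z/(d+1)$, let $\widehat G_\nu$ be the completed sum of the $G(e)$ with $e+2\equiv\nu$. It is non-zero and stable under $t$ and $J^{\pm1}$. Let $\Lambda$ be the finite-dimensional space of functionals on $G$ that vanish on $JB+G_{\leq d-2}$. These functionals extend to $\widehat G$.

\begin{lemma}\label{simple}
\begin{enumerate}[(a)]
\item If $\xi\in G(e)$ and $d+1\nmid e+2$, then $\xi$ is congruent modulo $\widehat G_{\leq d-2}$ to a polynomial of the second kind.
\item An element of $\Lambda$ that vanishes on some $\widehat G_\nu$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\Xi\in B$ congruent to $\xi$, and put $s=(e+2)/(d+1)$. Then $(t-sJ)\Xi\in B_{\leq2d-1}$, so this element has constant residues by \eqref{res}. Thus $\varrho=\res_qJ\Xi$ is a polynomial such that $t\varrho'-s\varrho$ is constant. Since $s\notin\Z$, $\varrho$ is constant, and $\res_q\Xi=\varrho'=0$.

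(b) We first show that every non-zero $\C[J^{\pm1}]$-submodule of $G$ stable under $t$ has rank $d^2$. By \eqref{periods}, $G\otimes\C((J))$ is the direct sum of modules $\C((J))$, one for each centre, on which $t$ acts as $t_p+J+J^2\,d/dJ$. These are pairwise non-isomorphic. So a submodule determines a set of centres, whose cardinality is its rank.

The family of sets obtained in this way is stable under intersection and under the Galois group. If it contains a non-empty proper subset, it therefore contains all singletons. A generator $\xi$ of a submodule of rank one satisfies $t\xi=a(J)\xi$, where $a$ is a Laurent polynomial. Expansion at $J=0$ gives $a=t_p+mJ+O(J^2)$ with $m\in\Z$. Since $t$ raises degrees by at most $d+1$, we get $a=t_p+mJ$.

Each component of $\xi$ in a summand $\widehat G_\nu$ satisfies the same equation. If it is non-zero, its top term has $\Theta$-eigenvalue $m$. Hence $\xi\in\widehat G_0$. These $d^2$ generators span $\widehat G$, so $\widehat G=\widehat G_0$, which is false. This proves the claim.

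Now consider the functionals $\psi$ on $G$ that vanish on $J^mB+G_{\leq-m}$ for some $m$. Each of them is the constant term of a $\C[J^{\pm1}]$-linear form, namely $\xi\mapsto\sum_a\psi(J^{-a}\xi)J^a$. The set of those that vanish on $\widehat G_\nu$ is stable under composition with $t$ and $J^{\pm1}$. So its common kernel in $G$ is a submodule.

If this set contains a non-zero element, the kernel has rank less than $d^2$, and hence is zero. The associated linear forms then span the dual of $G$ over $\C(J)$, so they have no common kernel in $\widehat G$. This contradicts $\widehat G_\nu\neq0$.
\end{proof}

\subsection{Periods at the centres}

For a polynomial $\kappa$ and a centre $p$, let $\rho_p(\kappa)$ be the derivative at $t_p$ of the period of $\kappa\,dT$ over the vanishing cycle of $p$.

\begin{lemma}\label{position}
Let $0\neq\kappa\in P_{d-1}$.
\begin{enumerate}[(a)]
\item There is a centre $p$ with $\kappa(p)\rho_p(\kappa)\neq0$.
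\item $\rho_p(\kappa)=0$ for at most $D-1$ centres.
\end{enumerate}
Moreover:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item The evaluations at any $D-1$ centres are linearly independent on the space of polynomials of the second kind in $P_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose at each centre one of the two equations $\kappa(p)=0$, $\rho_p(\kappa)=0$. We must show that the resulting system has only the zero solution. This is an open condition on $H$, so it suffices to check it for $H=h(x)+\sigma h(y)$, where $h'=\prod_{i=1}^d(x-a_i)$.

Up to a non-zero factor, $\rho_p(\kappa)$ is the first correction term in Laplace's expansion of $\iint\kappa e^{-H/\hbar}dx\,dy$ at $p$. This term is $(\mathcal D_x+\sigma^{-1}\mathcal D_y)\kappa(p)$, where
$$2h''\,\mathcal Df=f''-\frac{h'''}{h''}f'+\Big(\frac{5h'''^2}{12h''^2}-\frac{h''''}{4h''}\Big)f .$$
Letting $\sigma\to\infty$ separates the lines $y=a_j$. We are reduced to the following statement for general $a_i$: if $\deg f\leq d-1$, and for each $i$ either $f(a_i)=0$ or $\mathcal Df(a_i)=0$, then $f=0$.

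For $d=2$ take $h'=x^2-1$ and $f=f_0+f_1x$. At $x=\pm1$ the two possible equations are $f_0\pm f_1=0$ and $5f_0\mp7f_1=0$. Any choice gives two independent equations.

For $d>2$, let $a_d\to\infty$. The first $d-1$ equations tend to those for $\prod_{i<d}(x-a_i)$. Divide the last equation by the appropriate power of $a_d$. It then tends to the coefficient of $x^{d-1}$ in $f$, multiplied by $1$ in the first case and by $-(d-1)(d+2)/12$ in the second. The statement follows by induction.

(b) By (a), the $\rho_p$ span the dual of $P_{d-1}$. So some $D$ of them form a basis. By Galois symmetry, any $D$ of them do.

(c) The polynomials of the second kind in $P_d$ form a space of dimension $(D+d+1)-d=D+1$. Those that vanish at all centres are the linear combinations of $H_x$ and $H_y$. So the evaluations span a space of dimension $D-1$, and we conclude as in (b).
\end{proof}

\section{Flat classes of the Hamiltonian foliation}\label{ham}

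In this section the foliation is $\F_0$, and $q_1$ is a fixed base point. On the affine plane we trivialize $N$ by $\partial_t$. The global sections of $N^j\otimes K_\F$ are then the forms $\Xi\,\partial_t^j\,dT$ with $\deg\Xi\leq d-1+j(d+2)$.

Let $S\in H^1(X,L^{-j-1})$ be flat. Put $\varphi(\Xi)=\sum S_p(\Xi\,\partial_t^j\,dT)$, where the sum is over the centres. By Lemma \ref{residues}(b),(c), $S_p$ depends only on the $j$-jet at $t_p$ of the period over the vanishing cycle. So $\varphi$ is a functional on $B/J^{j+1}B$, and
$$\varphi(J^j\Xi)=\sum_p\lambda_p\,\Xi(p)$$
for certain numbers $\lambda_p$. We call $\lambda=(\lambda_p)$ the \textbf{central part} of $S$.

\begin{lemma}\label{pure}
\begin{enumerate}[(a)]
\item The functional $\sum\lambda_p\Xi(p)$ vanishes on the polynomials of the second kind in $P_{d-1+j}$.
\item There is $j_0$, depending only on $H$, such that $\lambda=0$ whenever $j\geq j_0$.
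\item If $S$ is a leading term of a class that vanishes at $q_1$, and $\lambda=0$, then $S=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a base point $q$, the bundle $N^j\otimes K_\F$ is generated by $u^{-j(d+2)}\partial_t^j\,du/u$. In this frame the monomial $u^iw^l$ is exact unless $i+(d+1)l=j(d+2)$. When this equality holds, the monomial has positive order if $l<j$. By \eqref{res}, $S_q$ is therefore a linear combination of the coefficients of $t^l$ in $\res_q$, with $j\leq l\leq j(d+2)/(d+1)$.

If $\deg\Xi\leq d-2+j(d+1)$, the residues of $\Xi$ have degree less than $j$. Lemma \ref{residues}(a) gives
\begin{equation}\label{low}
\varphi\big(B_{\leq d-2+j(d+1)}\big)=0.
\end{equation}
If $\Xi\in P_{d-1+j}$ is of the second kind, then $J^j\Xi$ is a global section, and its residues also have degree less than $j$. This proves (a).

By \eqref{low}, $\varphi\circ J^j$ extends to an element of $\Lambda$. By Lemma \ref{simple}, no non-zero element of $\Lambda$ vanishes on all polynomials of the second kind. Since $\Lambda$ has finite dimension, (b) follows from (a).

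For (c), note that $B=B_{\leq d-3+j(d+1)}+J^jB$. So $\lambda=0$ and \eqref{low} imply that $S_p=0$ at every centre.

Next we show that $S_{q_1}=0$. If $j\geq1$, the monomials with $i+(d+1)l=j(d+2)$ satisfy $i+l>j$, and we apply \eqref{standard}. If $j=0$ there is nothing to check.

Finally, apply Lemma \ref{residues}(a) to $H^l\Xi$ with $\Xi\in P_{d-1}$ and $l\leq j(d+2)/(d+1)$. It shows that the coefficient attached to $t^l$ in $S_q$ does not depend on $q$. So all the $S_q$ vanish, and $S=0$.
\end{proof}

Since $v_0=0$, the polynomial $\kappa\in P_{d-1}$ of a datum is just the dehomogenization of $K$. We distinguish two cases according to whether it vanishes.

\subsection{Case A: $\kappa\neq0$}

\begin{prop}\label{caseA}
Let $\beta$ be a datum with $\kappa\neq0$, and let $k\geq\max(j_0,2)$. Let $c\neq0$ be a flat class for $\A_k$, of weight $j$.
\begin{enumerate}[(a)]
\item There is no constant $a\neq0$ such that $c_p(dT)=a\,\kappa(p)/\det Dv(p)$ at all centres.
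\item If $j\geq1$, then $c$ does not vanish at $q_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Near a centre choose coordinates in which $\tau=H-t_p=xy$, and put $V=x\partial_x-y\partial_y$. We can write $\theta(V)=\rho(\tau)+V(\psi)$ with $\psi$ holomorphic. Here $\rho'(0)$ is a non-zero multiple of $\rho_p(\kappa)$.

On $\{x\neq0\}$, let $g_1,g_2$ be the coordinates obtained by restricting $\theta-d\psi$ to the curves $x=\mathrm{const}$, parametrized by $\tau$. On $\{y\neq0\}$, define $\tilde g_1,\tilde g_2$ in the same way, using the curves $y=\mathrm{const}$. Since $\theta-d\psi-d(\rho\log x)$ is a form in $\tau$ alone, we find
$$Vg_1=\rho',\qquad Vg_2=\rho'',\qquad\tilde g_1=g_1+\frac\rho\tau,\qquad\tilde g_2=g_2+\frac{2\rho'}\tau-\frac\rho{\tau^2}.$$
So the following are sections on the punctured neighbourhood:
\begin{align*}
h_1&=\tau g_1=\tau\tilde g_1-\rho,\\
h_2&=g_1(\tau g_1+\rho)=\tilde g_1(\tau\tilde g_1-\rho),\\
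h_3&=\tau g_2+g_1=\tau\tilde g_2+\tilde g_1-2\rho'.
\end{align*}
They satisfy $Vh_1=\tau\rho'$, $Vh_2=\rho'\cdot(2h_1+\rho)$ and $Vh_3=(\tau\rho')'$.

Applying Lemma \ref{residues}(b) to $h_3$ gives $c_p(dT)\rho_p(\kappa)=0$ at every centre. Part (a) now follows from Lemma \ref{position}(a).

Suppose $1\leq j<k$. The sections $V(h_2h_1^{j-1})$ and, for $j\geq2$, $V(h_3h_1^{j-1})$ lie in $\A_j$. Their symbols are
$$(j+1)\rho'\tau^j\,g_1^j\qquad\text{and}\qquad(j-1)\rho'\tau^j\,g_1^{j-2}g_2 .$$
By Lemma \ref{residues}(b), the central part of each leading term of $c$ satisfies $\lambda_p\rho_p(\kappa)=0$ for all $p$. By Lemma \ref{position}(b), it has at most $D-1$ non-zero entries. By Lemmas \ref{pure}(a) and \ref{position}(c), it is zero.

If $j=k$, the central parts are zero by Lemma \ref{pure}(b). In both cases (b) follows from Lemma \ref{pure}(c).
\end{proof}

\subsection{Case B: $\kappa=0$}

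\begin{prop}\label{caseB}
Let $\beta=(1,n,0)$ with $n\neq(d+2)/2$. If $k$ is large enough, every flat class for $\B_k$ that vanishes at $q_1$ is zero.
\end{prop}

\begin{proof}
Let $W_k$ be the finite-dimensional space of these classes. By Lemma \ref{pure}(b),(c), the restriction $W_{k+1}\to W_k$ is injective for $k\geq j_0$. So it is bijective for large $k$. It suffices to show that a compatible system $c\in\varprojlim W_k$ is zero.

\medskip
\noindent\textbf{Step 1: relations.}
On the affine plane minus the centres, write $\theta=(1/h+z+\cdots)\,dt$, where $t=H$ and $h=t-t(x)$. Then $z$ is a flat section of $\B_1$, of order $-2$ at the centres.

Near a regular point of $\ell$, use the first integral $\tau=t^{-1/(d+1)}$. The corresponding fibre coordinate is
$$\frac{dt}{d\tau}\,z+\frac{d^2t/d\tau^2}{2\,dt/d\tau}+\frac n\tau=-\frac{(d+1)(tz-\gamma)}\tau,\qquad\gamma=\frac{n-(d+2)/2}{d+1}\neq0.$$
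So the following sections are regular on $U$:
$$\Xi z^i\,dT\quad\big(\deg\Xi\leq d-1+i(d+1)\big),\qquad\Xi\,(tz-\gamma)^e\,dT\quad(\deg\Xi\leq d-1+e).$$

Expand such a section at a base point $q$ in eigenvectors of $u\partial_u+(d+1)w\partial_w$. By Lemma \ref{residues}(b),(c), only the component of eigenvalue zero contributes to $c_q$. That component is obtained by replacing $\Xi\,dT$ with $\res_q\Xi(t)\,du/u$.

At $q$, the function $t$ has order $-d$. The section $tz$ has order $0$, since it equals $wg_1$ for the direction $\partial_w$. So $c_q$ kills sections of the first type when $\deg\Xi\leq d-2+i(d+1)$. It kills those of the second type when $\Xi$ is of the second kind.

Put $\varphi_i(\Xi)=\sum c_p(\Xi z^i\,dT)$, where the sum is over the centres. As before, $\varphi_i$ is a functional on $B/J^{i+1}B$. By Lemma \ref{residues}(a), it vanishes on $B_{\leq d-2+i(d+1)}$. It therefore extends to $\widehat G$, vanishing in the same degrees, and $\psi_i=\varphi_i\circ J^i$ belongs to $\Lambda$.

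If $\Xi$ is of the second kind, Lemma \ref{residues}(a) also gives
$$\sum_{i=0}^e\binom ei(-\gamma)^{e-i}\varphi_i(t^i\Xi)=0\qquad\text{for all large }e.$$
By Newton's interpolation formula, $\gamma^{-i}\varphi_i(t^i\Xi)$ is a polynomial in $i$, for $i\geq0$.

\medskip
\noindent\textbf{Step 2: the $\psi_i$ are zero.}
Let $\xi\in G(e)$, with $e\geq d-1$ and $s=(e+2)/(d+1)\notin\Z$. By Lemma \ref{simple}(a) and \eqref{poch}, there is a polynomial $Q_\xi$ such that
\begin{equation}\label{gamma}
\psi_i(\xi)=\gamma^iQ_\xi(i)/(s)_i\qquad\text{for all }i\geq0.
\end{equation}

Since $d+1\geq3$, the classes $1$ and $2$ in $\Z/(d+1)$ are distinct and non-zero. Take $\xi$ as above in $\widehat G_2$. By Lemma \ref{simple}(b), evaluation at $\xi$ agrees on $\Lambda$ with a finite linear combination of evaluations at eigenvectors in $\widehat G_1$. We may take these of degree at least $d-1$. Applying \eqref{gamma} to all of them gives
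$$Q_\xi(i)\,(s_1)_i/(s)_i=\text{a rational function of }i,\qquad s_1=1/(d+1).$$
But $(s_1)_i/(s)_i$ is asymptotic to a non-zero multiple of $i^{s_1-s}$, and $s_1-s\notin\Z$. So $Q_\xi=0$.

Thus each $\psi_i$ vanishes on $\widehat G_2$, and $\psi_i=0$ by Lemma \ref{simple}(b). If $c$ were non-zero, its leading term would have zero central part. This contradicts Lemma \ref{pure}(c).
\end{proof}

\section{Algebraic solutions of a general foliation}\label{proofs}

Fix $k\geq\max(j_0,d+2)$ such that Proposition \ref{caseB} holds for $n=0$, $n=d+1$ and $n=d+2$. A curve that is not $k$-tame has a singular point as described in Theorem \ref{main}. So that theorem is equivalent to the following statement.

\begin{thmA}
The non-degenerate foliations of degree $d$ with a $k$-tame invariant curve are not Zariski dense in $\Fol_d$.
\end{thmA}

\begin{proof}
Suppose that they are dense.

\medskip
\noindent\textbf{Step 1: an algebraic condition.}
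A \textbf{marking} of $\F$ is a singular point $p_1$ together with an eigendirection at $p_1$. Let $\lambda_1$ be the eigenvalue of this direction, and $\lambda_2$ the other one. The marked vector fields $v$ form a vector bundle over the flag variety of $\PP$, so they form an irreducible variety.

We restrict to the non-empty open set where the foliation is non-degenerate and no exponent is a rational number of height at most $k'$. Here $k'$ is a large integer depending only on $k$.

For $\sigma=0,1,2$, let $\Gamma_\sigma$ be, respectively, the empty set, the separatrix tangent to the marked direction, and the union of the two separatrices. Suppose that $(1,n,K)$ is a datum with
\begin{equation}\label{type}
r_{p_1}=0,\qquad r_{p_1}=\lambda_2,\qquad r_{p_1}=\lambda_1+\lambda_2\qquad\text{for }\sigma=0,1,2\text{ respectively.}
\end{equation}
Then $\Gamma_\sigma$ has an equation $f_\sigma$ with $v(f_\sigma)=\kappa f_\sigma$, and $df_\sigma/f_\sigma$ lifts $\Gamma_\sigma$ to $Y$. We need $f_\sigma$ only up to a finite order depending on $k$. For $k'$ large, this jet exists, is unique up to a constant factor, and depends algebraically on the parameters.

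Let $Z_\sigma$ be the set of pairs, formed by a marked foliation and a datum $(1,n,K)$, that satisfy the following conditions:
\begin{enumerate}[(i)]
\item the $r_p$ are not all zero, and \eqref{type} holds;
\item there is a flat class $c$ for $\A_k$ that satisfies \eqref{mass} at every singular point, and for which $c_{p_1}$ agrees on standard sections with the sum of the residues along the lift of $\Gamma_\sigma$.
\end{enumerate}
Modulo sections of positive order, the standard sections span a space of finite dimension. So (ii) asks for a solution of a finite linear system in the cohomology of an algebraic family of vector bundles. Hence $Z_\sigma$ is constructible.

Let $C$ be a $k$-tame invariant curve of a foliation in our open set. It passes through some singular point $p$. There $r_p$ is the weight $i\lambda_1+l\lambda_2$ of a monomial of lowest degree in its equation. This is non-zero: either $C$ is normal crossing at $p$, or $\lambda_1/\lambda_2>0$.

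A point with a positive exponent contributes at least $4$ to the Baum--Bott formula, and $4(d^2+d+1)>(d+2)^2$. So some singular point $p_1$ has no exponent in $\Q_{>0}$. The germ of $C$ at $p_1$ is $\Gamma_\sigma$, for a suitable marking and a suitable $\sigma$. By Proposition \ref{curve}, we obtain a point of $Z_\sigma$.

Therefore, for some $\sigma$, the projection of $Z_\sigma$ contains a dense open subset of the variety of marked foliations.

\medskip
\noindent\textbf{Step 2: the degeneration.}
Let $\F_\delta$ be defined by $dH+\delta\eta$, where $\eta$ is a general polynomial $1$-form defining a foliation of degree $d$. Fix a second base point $q_2$. We claim that the residues of $\eta$ at $q_1$ and $q_2$ on the fibre $H=t$ are polynomials of degree one in $t$, with distinct roots $t_1$ and $t_2$.

The slopes of these residues are the residues of $d\eta/dH$. They are constants, and they can be chosen independently at $q_1$ and $q_2$. For $\eta=y\,dx$ the slopes are zero, and the residue at $q_1$ is non-zero. Indeed, it is given by the coefficient of $1/x$ in the expansion of the branch, which depends affinely and non-trivially on the part of degree $d-1$ of $H$. Hence some $\eta$ has a non-zero constant residue at $q_1$ and a non-constant one at $q_2$. So the two residues are not always proportional, and the claim follows.

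Now use the Poincar\'e--Dulac theorem with parameters \cite{Brush}. It says that a holomorphic deformation of a vector field in the Poincar\'e domain is conjugate, holomorphically in the parameter, to a family containing only the resonant monomials of the initial field. Near $q_i$, the foliation $\F_\delta$ is therefore generated by
$$V=u\partial_u+\big((d+1+\alpha_1)w+\alpha_2u^{d+1}\big)\partial_w,$$
where $\alpha_1,\alpha_2$ are holomorphic in $\delta$ and vanish at $0$. The residue of $\eta$ is $-\alpha_1'(0)t-\alpha_2'(0)$. So $\alpha_2/\alpha_1$ is holomorphic, with value $-t_i$ at $\delta=0$. In the coordinates $u$ and $w_\delta=w+(\alpha_2/\alpha_1)u^{d+1}$ we have
\begin{equation}\label{linear}
V=u\partial_u+(d+1+\alpha_1)w_\delta\partial_{w_\delta},\qquad\{w_0=0\}=\{H=t_i\}.
\end{equation}
Since the eigenvalues are close to $1$ and $d+1$, we can also write $\theta(V)=r+V(\psi)$. Here $r$ is constant, and $\psi$ is holomorphic in all the variables and parameters.

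Mark $\F_\delta$ by the singular point near $q_1$ and the direction of $\{w_\delta=0\}$. As $\eta$ is general, this marked foliation lies in the projection of $Z_\sigma$ for small $\delta\neq0$. By curve selection, we can put $\delta=\zeta^{l}$ and choose $n$, $K$ and $c$ as meromorphic functions of $\zeta$ that satisfy (i) and (ii) for $\zeta\neq0$.

Choose $\eps=\zeta^e$, with $e\geq0$, such that $\beta=(\eps,\eps n,\eps K)$ is holomorphic and $\beta_0=\beta|_{\zeta=0}\neq0$. Transport $c$ to the bundles of $\beta$. Then
$$c_p(dT)=\zeta^{-e}\,r_p(\beta)/\det Dv(p).$$
The lift of $\Gamma_\sigma$ is now given by $\theta=d\psi+\eps\,d\log w_\delta$ if $\sigma=1$, and by $\theta=d\psi+\eps\,d\log(uw_\delta)$ if $\sigma=2$. So, on a holomorphic family of standard sections, $c_{q_1}$ is holomorphic at $\zeta=0$.

By \eqref{h0}, the $H^1$ of our family of bundles is torsion free, and its reduction modulo $\zeta$ injects into the $H^1$ of the special fibre. The same holds after twisting by $K_\F$. The class $c$ is non-zero on $\mathcal O$, by (i). So, for either choice of $\E_k$, there is $m\in\Z$ such that $\zeta^mc$ specializes to a non-zero flat class $c_0$ for $\E_k$ on $(\F_0,\beta_0)$. If $m>0$ or $\sigma=0$, then $c_0$ vanishes at $q_1$.

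Let $\kappa_0$ be the affine polynomial of $\beta_0$.

\medskip
\noindent\textbf{Step 3: the case $\kappa_0\neq0$.}
Take $\E_k=\A_k$. The polynomial $\kappa_0$ does not vanish at all the centres, so $m\geq e$. If $m=e$, then $c_0$ contradicts Proposition \ref{caseA}(a). If $m>e$, then $c_0$ has positive weight and vanishes at $q_1$. This contradicts Proposition \ref{caseA}(b).

\medskip
\noindent\textbf{Step 4: the case $\kappa_0=0$.}
Write $\beta_0=(\eps_0,n_0,0)$. With respect to the generator $V$, we have $r_{q_1}(\beta_0)=n_0$. By \eqref{type}, $n_0$ is $0$, $(d+1)\eps_0$ or $(d+2)\eps_0$. Since $\beta_0\neq0$, it follows that $e=0$ and $\eps=1$.

Take $\E_k=\B_k$. By Proposition \ref{caseB}, $c_0$ does not vanish at $q_1$. So $\sigma\geq1$ and $m\leq0$. As $c_{q_1}(dT)$ has a non-zero limit, $m=0$.

Let $C_0$ be the closure of $\{H=t_1\}$ if $\sigma=1$, and its union with $\ell$ if $\sigma=2$. This is a normal crossing invariant curve of $\F_0$, with datum $\beta_0$. By \eqref{linear}, its germ at $q_1$ is the limit of $\Gamma_\sigma$. So $c_0-c(C_0)$ vanishes at $q_1$. By Proposition \ref{caseB}, $c_0=c(C_0)$.

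We get a contradiction at $q_2$. Use the coordinates \eqref{linear} at this point, and put $\lambda=d+1+\alpha_1$. Let $g$ and $g'$ be the coordinates $g_1$ of $\theta-d\psi$ for the directions $\partial_u$ and $\partial_{w_\delta}$. They are defined on $\{w_\delta\neq0\}$ and $\{u\neq0\}$ respectively. The form $\theta-d\psi-r\,du/u$ depends only on $w_\delta u^{-\lambda}$. This gives
$$ug+\lambda w_\delta\,g'=r-(1+\lambda)/2,\qquad Vg=-g.$$
So $h=uw_\delta\,g^{d+2}$ is a section of $\B_{d+2}$ on the punctured neighbourhood. It is holomorphic in $\zeta$, and $Vh=\alpha_1h$.

For $\zeta\neq0$ we have $\alpha_1\neq0$, so $c_{q_2}(h\,du/u)=0$ by Lemma \ref{residues}(b). By continuity, the same holds for $c_0$.

On the other hand, $h$ vanishes on the lift of $\ell$. On the lift of $\{H=t_1\}$ we have $w_0=(t_1-t_2)u^{d+1}$ and $g'=0$. Hence
$$c(C_0)_{q_2}(h\,du/u)=(t_1-t_2)\big(n_0-(d+2)/2\big)^{d+2}\neq0 .$$
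This contradiction completes the proof.
\end{proof}

Theorem \ref{analytic} follows from the next statement.

\begin{thmB}
The non-degenerate foliations of degree $d$ with an invariant algebraic curve are contained in a locally finite union of algebraic hypersurfaces of the space of non-degenerate foliations. For each $M>0$, only finitely many of these hypersurfaces contain a foliation whose exponents all have modulus at most $M$.
\end{thmB}

\begin{proof}
Take one hypersurface containing the complement of the open set $\mathcal U$ of Theorem \ref{main}. For each pair of positive integers $a,b$ with $a\leq k$, add the locus where $b/a$ is an exponent. This locus is defined by one equation. It is a proper subset, because the exponent is a non-constant function on the irreducible variety of marked foliations.

By Theorem \ref{main}, these sets contain every non-degenerate foliation with an invariant algebraic curve. Only finitely many of the numbers $b/a$ are at most $M$. The exponents are locally bounded on the space of non-degenerate foliations, so the union is locally finite.
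\end{proof}

\begin{OBS}\label{wild}\normalfont
The restriction on denominators is used only at the end of the proof of Proposition \ref{curve}. Suppose that a singular point has exponent $b/a$ with $a\leq k$, and that $C$ is not normal crossing there. Then the class of $C$ on $U$ may have a polar part whose order grows with $b$. Such classes do not lie in one algebraic family, so they cannot be specialized to $\F_0$. This is the only case of Problem \ref{problem} that remains open.
\end{OBS}

\end{document}
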